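\documentclass[aps,prl,reprint,floatfix,longbibliography]{revtex4-2}

\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\knl}{\kappa_{\rm nl}}

\begin{document}
\title{Softening Coupling Sustains a Third-Harmonic Zero at Any Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resonant $5\Omega$ feedback creates exact third-harmonic zeros in a damped nonlinear absorber, but only below a critical loss. We prove that the same equations have exact zeros at every loss whenever the coupling softens. They occur at all drive frequencies above an explicit bound and need neither a resonance nor the fifth harmonic. For the springs of the original example, one of them requires a drive $F<0.75/Q_1$, against $F\sim Q^{-1/2}$ for the feedback pair. At weak coupling we find all zeros within a fixed amplitude bound. They form one stable curve over $0<\Omega<\infty$, governed by a quadratic equation, on which the feedback pair is a resonant dip.
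\end{abstract}

\maketitle

Destructive interference can silence one coordinate of a driven system at one frequency, as it does in a Fano profile~\cite{Fano} or a tuned absorber~\cite{DenHartog}. Loss normally spoils the effect. It rotates the interfering contributions against each other, and matching their magnitudes then leaves one quadrature uncancelled. The same difficulty affects a harmonic that a nonlinear system generates by itself.

Sarkar showed numerically that, in an oscillator with a cubic absorber, a resonant fifth harmonic can undo this rotation and produce a pair of exact zeros at $3\Omega$~\cite{SarkarV1}. A later version of that work proves existence at weak drive and low loss, and predicts the loss at which the pair merges and disappears~\cite{SarkarV2}. The zeros it obtains there without a resonance rely on extra dissipation in the springs.

Here we show that lossless springs suffice at any level of damping, for any strength of a softening coupling. The proof has explicit constants and covers the springs of Ref.~\cite{SarkarV1}. For weak coupling we also determine the zero set over the whole frequency axis. The proofs, and a fuller comparison with earlier work, are in the End Matter.

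The model is that of Ref.~\cite{SarkarV1},
\begin{align}
\ddot x_1+2\zeta_1\dot x_1+\omega_1^2x_1+\beta_1x_1^3&\nonumber\\
{}+\kappa(x_1{-}x_2)+\knl(x_1{-}x_2)^3&=F\cos\Omega t,\label{eq:m1}\\
\ddot x_2+2\zeta_2\dot x_2+\omega_2^2x_2&\nonumber\\
{}+\kappa(x_2{-}x_1)+\knl(x_2{-}x_1)^3&=0,\label{eq:m2}
\end{align}
with $\omega_j,\zeta_j,\kappa,F>0$ and, unless stated otherwise, $\knl<0$. The quality factors are $Q_j=\omega_j/2\zeta_j$. The \emph{reference springs} are $(\omega_1,\omega_2,\kappa,\knl)=(1,1.25,0.10,-0.30)$, and the reference loss is $(\zeta_1,\zeta_2)=(0.015,0.02)$.

We consider orbits $x_j=\re\sum_{n\,\rm odd}X_{j,n}e^{in\Omega t}$ and write $A_1=|X_{1,1}|$ and $\Delta_1=X_{1,1}-X_{2,1}$. A \emph{zero} is a choice of $F$, $\beta_1$ and an orbit with $X_{1,3}=0$ and $A_1\ne0$. The linear response enters through
\begin{gather*}
L_j(\omega)=\omega_j^2-\omega^2+2i\zeta_j\omega,\qquad
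\Gamma=\min_{j,\;\omega\in\mathbb R}|L_j(\omega)|,\\
P_n=1/L_1(n\Omega),\qquad G_n=1/L_2(n\Omega).
\end{gather*}
We also set $\gamma_j=2\zeta_j\Omega$ and $r=\max(\zeta_1/\zeta_2,\zeta_2/\zeta_1)$.

It is easiest to prescribe the response and solve for the drive. Write $x_1=au(\theta)$ and $x_2=av(\theta)$, with $\theta=\Omega t+{\rm const}$ and an amplitude scale $a>0$. Define
\begin{gather}
\sigma=-\frac{\knl a^2}{4\kappa},\qquad b=\frac{\beta_1a^2}{4\kappa},\qquad d=u-v,\nonumber\\
f=d-4\sigma d^3,\qquad q=4bu^3+f.\label{eq:scaled}
\end{gather}
Let a subscript $n$ denote the complex $n$th harmonic in $\theta$. A zero is exactly a solution of
\begin{gather}
v_n=\kappa G_nf_n\ \ (n\ge1),\qquad u_n=-\kappa P_nq_n\ \ (n\ge5),\nonumber\\
u_3=0,\qquad q_3=0,\label{eq:zero}
\end{gather}
with $u_1\ne0$. The remaining balance gives $F=a|L_1(\Omega)u_1+\kappa q_1|$ and fixes the time origin. The drive must supply at least the power lost by the fundamental of $x_1$, so~\cite{SarkarV1}
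\begin{equation}
F\ge2\zeta_1\Omega A_1.\label{eq:power}
\end{equation}

The mechanism can be read from $f$. For $d\simeq\cos\theta$, the coupling presents the stiffness $\kappa(1-3\sigma)$ to the fundamental and the mean tangent stiffness $\kappa(1-6\sigma)$ to a small motion at $3\Omega$. The absorber's lag at each frequency reaches the third-harmonic balance multiplied by the corresponding stiffness. At small amplitude the two lags add, which is the phase obstruction of Ref.~\cite{SarkarV1}. For $1/6<\sigma<1/3$ they have opposite signs. One damper causes both, so their cancellation does not require that damper to be weak.

\textit{Theorem 1.}---Let $a_0^2=4\kappa/(3|\knl|)$ and
\begin{equation}
\Omega_0^2=\max\{0.64\,\omega_1^2,\ 0.64\,\omega_2^2,\ 10\kappa,\ 5r\kappa\}.\label{eq:Om0}
\end{equation}
(i)~For every $\Omega\ge\Omega_0$, Eqs.~\eqref{eq:m1}--\eqref{eq:m2} have a zero with $X_{2,3}\neq0$, $0.93\le\beta_1/|\knl|\le1.07$, and
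\begin{equation}
\left|\frac{|\Delta_1|^2}{a_0^2}-1\right|\le1.65\rho^2+0.6\eta,\label{eq:lock}
\end{equation}
where $\rho=|G_3/G_1|\le1/3$ and $\eta=\kappa/(7.4\,\Omega^2)$. So does every harmonic-balance truncation of order $N_H\ge3$.

(ii)~If $\omega_1\ge\Omega_0$, there is such a zero with $0.85\kappa\le\Omega^2-\omega_1^2\le1.15\kappa$ and
\begin{equation}
1\le\frac{F}{2\zeta_1\Omega A_1}\le1.0011.\label{eq:tight}
\end{equation}

(iii)~The orbits constructed in (i) and (ii) are asymptotically stable if $7\kappa<\Gamma$. If $7\kappa<\min_j\omega_j^2$, then at any given loss those of (i) are asymptotically stable for all sufficiently large $\Omega$.

Damping enters Eq.~\eqref{eq:Om0} only through the ratio $r$. For the reference springs and $r\le2$, we have $\Omega_0=1$. A zero then exists at every $\Omega\ge1$, from arbitrarily high $Q$ to the overdamped limit, and stable zeros exist at each loss. The case $N_H=3$ shows that the fifth harmonic is not needed.

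Part (ii) attains the power bound~\eqref{eq:power} to $0.11\%$, uniformly in the loss. For the reference springs the construction gives $\Omega\le1.056$ and $A_1\le0.693$, hence
\begin{equation}
F<1.5\,\zeta_1=0.75/Q_1.
\end{equation}
The feedback pair is lost at a damping of order $F^2$~\cite{SarkarV2}, so it needs a drive of order $Q^{-1/2}$.

The theorem also accounts for the low-forcing segment near $\Omega=1.05$, which Ref.~\cite{SarkarV1} found numerically but whose closure it left unexplained. There, at the reference loss, $\rho^2\simeq0.0031$ and $\eta\simeq0.0123$. Equation~\eqref{eq:lock} confines $|\Delta_1|$ to within $0.7\%$ of $a_0$, and the reported deviation is $0.4\%$. The reported ratio $F/(2\zeta_1\Omega A_1)=1.0003$ at the minimum drive lies in the range~\eqref{eq:tight}.

To find all zeros we separate the contributions of the harmonics. Take $a=A_1$ and $u=\cos\theta+w$, where $w$ contains only $n\ge5$. Impose all of Eq.~\eqref{eq:zero} except the vanishing of the quadrature $\Phi=\langle\sin3\theta,q\rangle$, where $\langle y,z\rangle=\pi^{-1}\int_0^{2\pi}yz\,d\theta$. Comparing this motion with its time reverse gives the sum rule
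\begin{equation}
\kappa\Phi=\gamma_1\langle y,u'\rangle+\gamma_2\langle z,v'\rangle.\label{eq:sum}
\end{equation}
Here $(y,z)$ is a linear response to a displacement $\sin3\theta$ imposed on the driven mass, defined in Eq.~\eqref{eq:test}. The identity is exact at any loss and has one term for each damper and each harmonic. Three of these terms dominate when
\begin{equation}
\mu=\kappa\max\Big\{\sup_{n\ge1}|G_n|,\ \sup_{n\ge5}|P_n|\Big\}\le\frac{\kappa}{\Gamma}
\end{equation}
is small, the suprema being over odd $n$. They cancel when
\begin{equation}
(1-3\sigma)|G_1|^2+(1-6\sigma)|G_3|^2
=15\kappa\sigma^2|G_5|^2(\re G_3)_+,\label{eq:law}
\end{equation}
with $(x)_+=\max(x,0)$. This equation has one positive root $\sigma_*(\Omega)$, and $\sigma_*<1/3$.

\textit{Theorem 2.}---Fix $M\ge2$ and consider orbits on which
\begin{equation}
|\beta_1|x_1^2\le M\kappa,\qquad|\knl|(x_1-x_2)^2\le M\kappa.\label{eq:class}
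\end{equation}
There is $\mu_0>0$ such that every $\Omega>0$ with $\mu\le\mu_0$ carries exactly one zero in this class. It satisfies
\begin{equation}
A_1^2=\frac{4\kappa\sigma_*}{|\knl|}[1+O(\mu)],\quad
\beta_1=|\knl|[1+O(\mu)].\label{eq:locus}
\end{equation}
Both $\mu_0$ and the error constants depend only on $M$, $r$ and $\omega_1/\omega_2$. If $\kappa\le\mu_0\Gamma$, these zeros form a single smooth curve over $0<\Omega<\infty$. Each of them is then asymptotically stable, and the control map $(F,\beta_1)\mapsto X_{1,3}$ has full rank there.

Equation~\eqref{eq:law} shows when fifth-harmonic feedback is needed. Up to relative errors $O(\mu)$, there are three ranges. For $A_1^2<a_0^2/2$, both terms on the left are positive and only the feedback term on the right can balance them. For $a_0^2/2<A_1^2<a_0^2$, they can balance each other. For $A_1^2>a_0^2$, the class contains no zero. Softening is essential to the second range: if $\knl>0$, $\mu\le\mu_0$ and $3\Omega\ge\omega_2$, the class contains no zero at all.

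The feedback pair lies on the same curve. For $\zeta_2\ll\omega_2$ and $5\Omega\simeq\omega_2$, evaluating $G_1$ and $G_3$ at the resonance turns Eq.~\eqref{eq:law} into
\begin{equation}
(\omega_2^2-25\Omega^2)^2+(2\zeta_2\omega_2)^2\simeq
\frac{432}{5}\,\frac{\kappa\omega_2^2\sigma^2}{13-66\sigma}.\label{eq:circle}
\end{equation}
At fixed amplitude this is a circle in detuning and loss, as found in Ref.~\cite{SarkarV2}. At fixed loss it is a dip in $\sigma_*(\Omega)$, which a line of constant drive cuts twice. Added loss lifts the bottom of the dip above that line and removes the pair, but the curve remains. The reference parameters lie outside the hypothesis of Theorem~2. Even so, Eq.~\eqref{eq:circle} puts the bottom of the dip at $A_1=0.240$, within $5\%$ of the reported $0.2508$~\cite{SarkarV1}.

For $\kappa\le\mu_0\Gamma$ and within the class~\eqref{eq:class}, Theorem~2 answers three questions left open in Ref.~\cite{SarkarV1}. The zero at each frequency is unique. The zero set is connected. It also avoids the corner $(F,\Omega)\to(0,0)$: as $\Omega\to0$ we have $\sigma_*\simeq2/9$ and
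\begin{equation}
F\simeq F_0=\omega_1^2\sqrt{8\kappa/(9|\knl|)},
\end{equation}
with relative error $O(\kappa/\Gamma)$.

At the other end of the curve $F\to\infty$. By continuity, every fixed drive $F\ge2F_0$ has a zero at some $(\Omega,\beta_1)$. Since $\Gamma$ does not decrease with loss, this stays true when both damping rates are multiplied by any factor greater than one. At such a drive there is no critical damping.

The mechanism extends to other harmonics. Replace both cubes in Eqs.~\eqref{eq:m1}--\eqref{eq:m2} by an odd power $s\ge3$. For every odd $m$ with $3\le m\le s$, every frequency and every loss, there is then a stable zero of $X_{1,m}$ once $\kappa$ is small enough [Eq.~\eqref{eq:general}].

These results have limits. We have not evaluated $\mu_0$, and neither theorem certifies the particular orbit at $\Omega=0.2597$ in Ref.~\cite{SarkarV1}. Stability of the low-drive zero~\eqref{eq:tight} is proved only for $7\kappa<\Gamma$, which for the reference springs holds if both $\zeta_j\ge0.4$. On the orbits of Theorem~1, the tangent stiffness of the coupling is negative during part of each cycle, although the total stiffness matrix stays positive definite if $7\kappa<\min_j\omega_j^2$.

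Damping therefore limits how small an amplitude can carry a third-harmonic zero, but with a softening coupling it never removes all zeros. At weak coupling, the resonant fifth harmonic lowers the amplitude of a zero that is present at every frequency.

\textit{Data availability}---No simulations were performed. Numerical values are quoted from Ref.~\cite{SarkarV1} or obtained by substitution in the formulas given here.

\onecolumngrid
\begin{center}
\textbf{\large End Matter}
\end{center}
\twocolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{EM\arabic{equation}}

\textit{Relation to prior work.}---The closest results are Sarkar's. The phase obstruction, the feedback loop and the bound~\eqref{eq:power} are taken from Ref.~\cite{SarkarV1}. That paper also traced a locus numerically from the feedback pair to the low-forcing segment, where it observed $|\Delta_1|\simeq a_0$ and near equality in Eq.~\eqref{eq:power}. Its separate weak-drive root near $\Omega=\omega_2$ occurs where $\kappa|G_1|$ is not small, outside Theorem~2.

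Reference~\cite{SarkarV2}, whose results we take from its Secs.~1--3, adds the time-reversal selection of zeros at weak loss, existence proofs for the pair, and the circle law for its merger. It also treats other harmonics and lossy springs. Equation~\eqref{eq:sum} is a finite-loss counterpart of its first-order selection function, which is related to Melnikov functions~\cite{Cenedese}. What is new here is existence at every loss with explicit constants, the cancellation between the first- and third-harmonic lags, and the law~\eqref{eq:law} with its uniform error and uniqueness.

Antiresonances of a chosen harmonic have been continued numerically~\cite{Renault}, and direct and cascaded third harmonics are known to interfere in optics~\cite{Doron}. Our tools are classical: fixed-point justification of Galerkin approximations~\cite{Cesari,Urabe} and the small-gain argument~\cite{Zames}.

\textit{Existence at any loss.}---For a real periodic function put $\|y\|=\sum_{n\ge0}|y_n|$ and $[y]=\sum_{n\ge0}|\im y_n|$. The second is the norm of the part odd in $\theta$, so
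\begin{equation}
\|yz\|\le\|y\|\|z\|,\qquad[yz]\le[y]\|z\|+\|y\|[z].\label{eq:alg}
\end{equation}
We measure all imaginary parts in units of
\[
J=-\kappa\im G_3=3\gamma_2\kappa|G_3|^2,
\]
which makes the estimates uniform in the loss. Let $\ell=\re L_2(\Omega)$. For $\Omega\ge\Omega_0$ and $n\ge5$,
\begin{gather}
\eta\le\tfrac1{74},\quad r\eta\le\tfrac1{37},\quad|\ell G_3|\le\tfrac19,\quad\rho\le\tfrac13,\nonumber\\
J\le\kappa|G_3|\le\eta,\qquad\kappa|G_n|,\,\kappa|P_n|\le\eta/3,\nonumber\\
\kappa|\im G_n|\le0.6J,\qquad\kappa|\im P_n|\le0.6\,rJ.\label{eq:prop}
\end{gather}
The first two lines follow from Eq.~\eqref{eq:Om0}, which gives $\omega_j^2\le\frac{25}{16}\Omega^2$. For the third, write $|\im L_j(n\Omega)^{-1}|=n^{-1}\gamma_j/(x^2+\gamma_j^2)$, where $x=|\re L_j(n\Omega)|/n\ge3\Omega^2\ge|\re L_2(3\Omega)|/3$. Replacing $\gamma_1$ by $\gamma_2$ changes this fraction by at most a factor $r$.

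Choose $a=|\Delta_1|$ and the time origin so that
\begin{gather*}
d=\cos\theta+h,\qquad h=\re(He^{3i\theta})+k,\\
u=\re(Ue^{i\theta})+w,\qquad U=1+V,
\end{gather*}
where $k$ and $w$ contain the odd harmonics $5\le n\le N_H$. Let $\mathcal K_\Omega$ be the compact convex set of $(\sigma,V,H,k,w)$ with
\begin{gather}
0.25\le\sigma\le0.35,\quad|V|\le\eta,\quad|\im V|\le J,\nonumber\\
|H|\le0.4\eta,\qquad-0.4J\le\im H\le-0.2J,\nonumber\\
\|k\|,\|w\|\le\eta^2,\quad[k]\le J/50,\quad[w]\le J/80.\label{eq:K}
\end{gather}

We first bound the forces on $\mathcal K_\Omega$. Expand
\[
c:=4d^3=3\cos\theta+\cos3\theta+6(1+\cos2\theta)h+R,
\]
where $R=12h^2\cos\theta+4h^3$. Since $\|h\|\le0.42\eta$ and $[h]\le0.42J$, Eq.~\eqref{eq:alg} gives $\|R\|\le2.2\eta^2$ and $[R]\le0.07J$. The harmonics of $f$ are
\begin{align*}
f_1&=1-\sigma c_1,\qquad c_1=3+3H+R_1,\\
f_3&=-\sigma g,\qquad g=1+(6-\sigma^{-1})H+3k_5+R_3,\\
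f_n&=(1-6\sigma)h_n-3\sigma(h_{n-2}+h_{n+2})-\sigma R_n
\end{align*}
for $n\ge5$. Using $2\le6-\sigma^{-1}\le3.15$, we obtain
\begin{gather}
|c_1-3|\le1.23\eta,\qquad|\im f_1|\le0.45J,\nonumber\\
|g-1|\le0.02,\qquad-1.39J\le\im g\le-0.27J,\nonumber\\
\|f_{\ge5}\|\le0.48\eta,\qquad[f_{\ge5}]\le0.51J,\label{eq:fb}
\end{gather}
where $f_{\ge5}$ is the part of $f$ with $n\ge5$.

Similarly, write $p:=4u^3=4(\re Ue^{i\theta})^3+\tilde p$. Then $\|\tilde p\|\le12.4\eta^2$ and $[\tilde p]\le12.4[w]+25\eta^2J\le0.16J$. Since $p_3=U^3+\tilde p_3$ and $|\arg U|\le1.02J$,
\[
0.957\le|p_3|\le1.044,\qquad|\arg(p_3/U^3)|\le0.18J.
\]
Equation~\eqref{eq:fb} gives $-1.42J\le\arg g\le-0.26J$. Hence
\[
\chi:=\arg g-\arg(p_3/U^3)\in[-1.6J,0].
\]
Define $b=\sigma|g/p_3|$ and $q=bp+f$. Then $0.938\le b/\sigma\le1.066$ and $b\le0.38$, so $\|q_{\ge5}\|\le0.55\eta$ and $[q_{\ge5}]\le0.58J$.

Now define a continuous map $T_\Omega$ on $\mathcal K_\Omega$, with images marked by hats and $5\le n\le N_H$:
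\begin{gather}
\hat w_n=-\kappa P_nq_n,\qquad\hat k_n=\hat w_n-\kappa G_nf_n,\nonumber\\
\hat H=\sigma\kappa G_3g,\qquad\im\hat V=\re U\,\tan(\chi/3),\nonumber\\
\re\hat V=(\kappa\im f_1-\ell\im\hat V)/\gamma_2,\nonumber\\
\hat\sigma=(1-\nu)/\re c_1,\qquad\nu=\re\{L_2(\Omega)\hat V\}/\kappa.\label{eq:map}
\end{gather}
The map never divides by $L_2(\Omega)$, so $\Omega=\omega_2$ is allowed. Equations~\eqref{eq:prop} and~\eqref{eq:fb} give
\begin{gather*}
\|\hat w\|,\|\hat k\|\le0.35\eta^2,\\
[\hat w]\le(0.33\,r\eta+0.58\eta/3)J\le0.0116J,\\
[\hat k]\le[\hat w]+(0.288+0.17)\eta J\le0.018J,\\
|\hat H|\le0.36\eta,\qquad-0.37J\le\im\hat H\le-0.24J,\\
-0.55J\le\im\hat V\le0,\\
|\re\hat V|\le1.35\eta^2+1.65\eta/9\le0.21\eta.
\end{gather*}
Also $\nu=\ell\im f_1/\gamma_2-|L_2(\Omega)|^2\im\hat V/(\kappa\gamma_2)$, so
\begin{equation}
-0.15\eta\le\nu\le0.15\eta+1.65\rho^2\label{eq:nu}
\end{equation}
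and $0.26\le\hat\sigma\le0.34$. Thus $T_\Omega$ maps $\mathcal K_\Omega$ into itself, and Brouwer's theorem gives a fixed point.

At a fixed point $3\arg U=\chi$, so $\arg p_3=\arg g$ and $q_3=bp_3-\sigma g=0$. The last two lines of Eq.~\eqref{eq:map} are the imaginary and real parts of $L_2(\Omega)V=\kappa f_1$. With $v=u-d$, the other lines give the remaining balances in Eq.~\eqref{eq:zero} up to order $N_H$. We have $v_3=-H\ne0$, $\beta_1/|\knl|=b/\sigma$ and $|\Delta_1|^2/a_0^2=3\sigma$. The inequality $|3\sigma-1|\le|\nu|+\sigma|c_1-3|$ then gives Eq.~\eqref{eq:lock}.

The fixed points obey $|k_n|,|w_n|\le C/n^2$ uniformly in $N_H$, so a subsequence converges in norm as $N_H\to\infty$. Its limit satisfies every balance and the same bounds. Since $\|f\|$ and $\|q\|$ are finite, so is $\sum n^2(|u_n|+|v_n|)$, and the limit is a classical solution. This proves Theorem~1(i).

\textit{The low-drive zero.}---The drive is $F=A_1|L_1(\Omega)+\kappa N|$, where
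\[
N=q_1/U=3b|U|^2+(b\tilde p_1+f_1)/U.
\]
On $\mathcal K_\Omega$ the first term is within $0.11$ of $3\sigma$ and the second is within $0.02$ of $1-3\sigma$. Thus $|\re N-1|\le0.15$. Moreover,
\[
|\im N|\le(0.07+0.45+0.26\times1.02)J/0.98\le J.
\]
Treat $\Omega$ as a further unknown on the interval in (ii), and append $\hat\Omega^2=\omega_1^2+\kappa\re N$ to the map. The sets $\mathcal K_\Omega$ vary continuously with $\Omega$, and so does the nearest-point projection onto them. Apply this projection first and the enlarged map second. The result is a continuous self-map of the interval times a large ball, and any fixed point of it lies in $\mathcal K_\Omega$.

Pass to $N_H\to\infty$ as before. In the limit $\re\{L_1(\Omega)+\kappa N\}=0$, so
\[
F/A_1\le\gamma_1+\kappa J\le\gamma_1(1+3r\eta^2)\le1.0011\gamma_1.
\]
Together with Eq.~\eqref{eq:power}, this proves Theorem~1(ii).

\textit{Stability.}---Linearization about the orbit adds to the two uncoupled linear oscillators the stiffness $\kappa\mathbf B$, where
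\[
\mathbf B=12bu^2\begin{pmatrix}1&0\\0&0\end{pmatrix}
+(1-12\sigma d^2)\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
Here $0\le12bu^2\le4.7$ and $0\le12\sigma d^2\le4.3$, so the spectral norm of $\mathbf B$ is below $7$.

Replace $\mathbf B$ by $\tau\mathbf B$ with $0\le\tau\le1$. A Floquet multiplier of modulus one would give a solution $e^{i\vartheta t}\bm\xi(t)$ with $\vartheta$ real and $\bm\xi\ne0$ periodic. Parseval's identity would then force $\Gamma\le7\kappa$. If $7\kappa<\Gamma$, no multiplier can reach the unit circle, and all lie inside it at $\tau=0$.

If $7\kappa<\min_j\omega_j^2$, the time-averaged stiffness is uniformly positive definite. At fixed loss, the averaged first-order system matrices $\bar{\mathbf A}$ therefore lie in a compact set of Hurwitz matrices. The monodromy matrix is $\mathbf I+(2\pi/\Omega)\{\bar{\mathbf A}+O(\Omega^{-1})\}$, whose eigenvalues lie inside the unit circle for large $\Omega$. This proves Theorem~1(iii).

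\textit{Reduction and sum rule.}---From here on $a=A_1$, $u=\cos\theta+w$, and norms are those of the algebra $H^1$ of periodic functions. Constants depend only on $M$, $r$ and $\omega_1/\omega_2$.

In the class~\eqref{eq:class}, the pointwise bounds give $\|f\|+\|q\|\le C(1+\|w\|+\|v\|)$. For small $\mu$, Eq.~\eqref{eq:zero} then forces $w,v=O(\mu)$. In particular $\max|d|\ge1/2$, so $|\sigma|\le M$.

Conversely, let $|\sigma|\le2M$ and put $b=-\langle\cos3\theta,f\rangle/\langle\cos3\theta,4u^3\rangle$. The first line of Eq.~\eqref{eq:zero} is a fixed-point equation for $(w,v)$. On a small fixed ball its right side has size and Lipschitz constant $O(\mu)$, so it has a unique solution there. Zeros in the class are therefore found among the roots of the scalar function $\Phi(\sigma)$, and each nonzero real root of the sign of $-\knl$ gives a zero.

The solution is analytic in complex $\sigma$. For complex $\sigma$, each harmonic is read as its pair of cosine and sine coefficients, $G_n$ and $P_n$ act as real scaled rotations, and $\langle\cdot,\cdot\rangle$ is bilinear. The estimates below hold unchanged.

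Let $\check u(\theta)=u(-\theta)$ and $\delta u=u-\check u$, and likewise for other functions. Then $\delta f=S_d\,\delta d$ and $\delta q=S_u\,\delta u+\delta f$, where
\begin{align*}
S_u&=4b(u^2+u\check u+\check u^2),\\
S_d&=1-4\sigma(d^2+d\check d+\check d^2).
\end{align*}
Define $y=\sin3\theta+y_{\ge5}$ and $z$ by
\begin{gather}
\phi=S_d(y-z),\qquad\psi=S_uy+\phi,\nonumber\\
z_n=\kappa G_n\phi_n\ \ (n\ge1),\quad y_n=-\kappa P_n\psi_n\ \ (n\ge5).\label{eq:test}
\end{gather}
A Neumann series solves this system, with $y_{\ge5},z=O(\mu)$.

Write $\mathcal L_j=\Omega^2\partial_\theta^2+\gamma_j\partial_\theta+\omega_j^2$, with adjoint $\mathcal L_j^\dagger=\mathcal L_j-2\gamma_j\partial_\theta$. Subtracting from each equation of motion its time reverse gives
\begin{align*}
\mathcal L_1^\dagger\delta u+2\gamma_1u'+\kappa\,\delta q&=2\kappa\Phi\sin3\theta+{\rm const}\cdot\sin\theta,\\
\mathcal L_2^\dagger\delta v+2\gamma_2v'-\kappa\,\delta f&=0.
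\end{align*}
Pair these with $y$ and $z$ and add. The terms containing $\delta$ sum to
\[
\langle\mathcal L_1y+\kappa\psi,\delta u\rangle+\langle\mathcal L_2z-\kappa\phi,\delta v\rangle.
\]
This vanishes by Eq.~\eqref{eq:test}, because $\delta u$ contains only $n\ge5$. What remains is Eq.~\eqref{eq:sum}.

\textit{The three leading channels.}---Put $t_n=\kappa|G_n|$, $\tilde t_5=\kappa|P_5|$ and $\varepsilon=t_1+t_3$. All are $O(\mu)$, but their ratios can be large, so we track them separately.

The cube of a pure fundamental has no harmonic above the third. Thus $q_{\ge5}=f_{\ge5}+O(w)$, and $w=O(\mu q_{\ge5})$ gives $q_{\ge5}=O(f_{\ge5})$. Next, $f_{\ge3}=d_{\ge3}+O(\sigma)$ and $d_{\ge3}=O(\mu f_{\ge3})$, so $f_{\ge3}=O(\sigma)$ and $d_3=O(\sigma t_3)$. In the same way $f_{\ge5}=O(d_{\ge5})+O(\sigma d_3)$ gives $f_{\ge5}=O(\sigma^2t_3)$. It follows that $d=\cos\theta+O(\varepsilon)$ and
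\begin{gather}
f_1=1-3\sigma+O(\varepsilon),\qquad f_3=-\sigma+O(\sigma\varepsilon),\nonumber\\
f_5=-3\sigma^2\kappa G_3+O(\mu\sigma^2t_3),\qquad b=\sigma+O(\sigma\varepsilon).\label{eq:fn}
\end{gather}
The leading term of $f_5$ is $-3\sigma d_3$, with $d_3=-\kappa G_3f_3$. Both $f_{\ge7}$ and $q_{\ge7}$ are $O(\|w\|+\|v_{\ge5}\|+|\sigma||d_3|^2)$, so
\begin{equation}
\|w\|+\|v_{\ge7}\|\le C|\sigma|^2t_3(\tilde t_5+\mu t_3+\mu t_5).\label{eq:tail1}
\end{equation}

For the test functions, $S_u$ and $1-S_d$ both equal $12\sigma\cos^2\theta+O(\sigma\varepsilon)$. Hence $\psi=\phi+O(\sigma)$ and
\[
\phi=y-z-12\sigma\cos^2\theta\sin3\theta+O(\mu\sigma).
\]
By Eq.~\eqref{eq:test}, the harmonics of $y-z$ other than the third are then $O(\mu\sigma)$. Therefore
\begin{equation}
\phi\simeq(1-6\sigma)\sin3\theta-3\sigma(\sin\theta+\sin5\theta),\label{eq:phi}
\end{equation}
with error $O(\mu)$ in the third harmonic and $O(\mu\sigma)$ in the others. In particular $z_1,z_3=O(\varepsilon)$ and $z_5=O(\sigma t_5)$.

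Since $\psi=(S_u+S_d)y-S_dz$ and $S_u+S_d=1+O(\sigma\varepsilon)$, both $\psi_{\ge5}$ and $\phi_{\ge7}$ are $O(\|y_{\ge5}\|+\|z_{\ge5}\|+|\sigma|\varepsilon)$. This gives
\begin{equation}
\|y_{\ge5}\|+\|z_{\ge7}\|\le C\mu|\sigma|(\varepsilon+t_5).\label{eq:tail2}
\end{equation}

In Eq.~\eqref{eq:sum}, harmonic $n$ of the absorber contributes $\gamma_2t_n^2$ times the $n$th term of $\langle\phi,f'\rangle$. By Eqs.~\eqref{eq:fn} and~\eqref{eq:phi}, the terms $n=1,3,5$ sum to
\begin{equation}
3\gamma_2\sigma\{(1-3\sigma)t_1^2+(1-6\sigma)t_3^2-15\sigma^2t_5^2\kappa\re G_3\},\label{eq:three}
\end{equation}
with an error of at most $C\gamma_2\mu|\sigma|(\varepsilon^2+|\sigma|^2t_3t_5^2)$. The driven mass contributes nothing at $n=1,3$, because $y_1=u_3=0$.

All other terms together are at most $C\gamma_2$ times the product of Eqs.~\eqref{eq:tail1} and~\eqref{eq:tail2}. They obey the same error bound provided $t_5\tilde t_5\le C(t_3+t_5^2)$. If $\omega_1=\omega_2$, this holds because $\tilde t_5\le rt_5$. Otherwise it follows from
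\begin{align*}
|L_2(3\Omega)|&\le\omega_2^2+|L_2(5\Omega)|,\\
|\omega_2^2-\omega_1^2|&\le|L_1(5\Omega)|+|L_2(5\Omega)|,
\end{align*}
which give $\min(t_5,\tilde t_5)\le Ct_3$.

It remains to compare $t_3t_5^2$ with the last term of Eq.~\eqref{eq:three}. If $t_5\le2t_3$, then $t_3t_5^2=O(\mu\varepsilon^2)$ is part of the error. This includes every case with $\re G_3\le0$. If $t_5>2t_3$, then $\re G_3>0$ and $\im L_2(3\Omega)\le|L_2(5\Omega)|<|L_2(3\Omega)|/2$, so $\kappa\re G_3\ge t_3/2$. In both cases
\begin{gather}
W(\sigma):=\frac{\Phi}{3\gamma_2\kappa\sigma}=\alpha_0-\alpha_1\sigma-\alpha_2\sigma^2+E(\sigma),\nonumber\\
|E|\le C\mu(\alpha_0+\alpha_2|\sigma|^2)\label{eq:W}
\end{gather}
for $0<|\sigma|\le2M$. Here $\alpha_0=|G_1|^2+|G_3|^2$, $\alpha_1=3|G_1|^2+6|G_3|^2$ and $\alpha_2=15\kappa|G_5|^2(\re G_3)_+$.

\textit{Uniqueness and transversality.}---For $0<\sigma\le M$, Cauchy's estimate on a circle of radius $\sigma/2$ shows that $\sigma E'$ obeys the same bound as $E$. For small $\mu$, $W$ is positive near $0$ and negative at $1$. At any root,
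\[
\alpha_1\sigma+\alpha_2\sigma^2=\alpha_0[1+O(\mu)],\qquad
\sigma W'\le-\alpha_0(1-C\mu)<0.
\]
There is thus exactly one root in $(0,M]$, and it is simple. The logarithmic derivative of $\alpha_1\sigma+\alpha_2\sigma^2$ with respect to $\log\sigma$ lies between $1$ and $2$, so the root is $\sigma_*[1+O(\mu)]$. With Eq.~\eqref{eq:fn} this gives Eq.~\eqref{eq:locus}. Since $4\sigma_*<4/3<M$, the orbit lies in the class~\eqref{eq:class}.

If instead $\knl>0$ and $3\Omega\ge\omega_2$, then $\sigma<0$ and $\alpha_2=0$. In that case $W>0$, and the class contains no zero.

For $\kappa\le\mu_0\Gamma$, the implicit-function theorem makes the root smooth in $\Omega$ on $(0,\infty)$. The bounds on $\mathbf B$ again hold for small $\mu_0$, which gives stability. The orbit then depends smoothly on $(F,\beta_1)$.

Consider a variation of these two controls that leaves $X_{1,3}$ zero to first order. After normalization it solves the linearization of Eq.~\eqref{eq:zero}. Because $W'\ne0$, the variation of $\sigma$ vanishes. The variations of $w$, $v$ and $b$ then vanish by the contraction property, and with them those of $F$ and $\beta_1$. The control map has full rank, and Theorem~2 is proved.

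\textit{Other odd harmonics.}---For springs of power $s$, put $f=d-\sigma d^s$ and $q=bu^s+f$, with $\sigma=|\knl|A_1^{s-1}/\kappa$ and $b=\beta_1A_1^{s-1}/\kappa$. Let $w$ and $y-\sin m\theta$ contain all odd harmonics except $1$ and $m$. Write
\begin{align*}
\cos^s\theta&=\textstyle\sum_n a_n\cos n\theta,\\
s\cos^{s-1}\theta\,\sin m\theta&=\textstyle\sum_n e_n\sin n\theta.
\end{align*}
Here $a_n>0$ for odd $n\le s$, and differentiating the first line gives $e_1=ma_m$. Also $e_n=s(C_{|n-m|}-C_{n+m})\ge0$. The $C_j$ are the two-sided Fourier coefficients of $\cos^{s-1}\theta$, which are binomial and do not increase with even $j\ge0$.

The reduction and the sum rule hold with $3$ replaced by $m$. Fix $\Omega$, $\omega_j$ and $\zeta_j$, and let $\kappa\to0$ with $\sigma$ bounded. Then $b=\sigma+O(\kappa)$, so $w=O(\kappa^2)$, while $y-\sin m\theta=O(\kappa)$. The driven mass therefore contributes $O(\kappa^3)$ to Eq.~\eqref{eq:sum}, which becomes
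\begin{align}
\frac{\Phi}{\gamma_2\kappa}={}&\sigma\,ma_m(|G_1|^2+|G_m|^2)\nonumber\\
&-\sigma^2\sum_nna_ne_n|G_n|^2+O(\kappa).\label{eq:general}
\end{align}
The coefficient of $\sigma$ and the sum are both positive. For small $\kappa$, $\Phi$ therefore changes sign at some $\sigma>0$, and there $X_{1,m}=0$. The variational stiffness is $O(\kappa)$, so the small-gain argument gives stability.

\end{document}
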